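\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\vr}{\varrho}

\begin{document}

\title[Sharp conditions for traveling vortex pairs]{Traveling vortex pairs for the 2D Euler equations: sharp conditions on the vorticity function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a traveling pair of point vortices can be desingularized with a prescribed vorticity function $f$ and a prescribed circulation. The function $f$ may be non-monotone, discontinuous and sign-changing. For bounded $f$, desingularization is possible exactly when the primitive of $f$ is positive somewhere. For $f\ge0$ of arbitrary growth, it is possible exactly when there is a radial vortex with the same circulation. For sign-changing $f$ the latter criterion fails for at most one circulation, and we give an example in which it does fail.
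\end{abstract}

\maketitle

\section{Introduction and Main results}

The vorticity of an ideal incompressible fluid in the plane satisfies
\begin{equation}\label{euler}
\partial_t\omega+\mathbf v\cdot\nabla\omega=0,\qquad \mathbf v=\nabla^\perp(-\Delta)^{-1}\omega,\qquad \nabla^\perp=(\partial_2,-\partial_1).
\end{equation}
Fix $r>0$. Two point vortices of intensities $\pm\kappa$, placed at $\pm r\mathbf e_1$, translate with velocity $-W\mathbf e_2$, where $W=\kappa/(4\pi r)$. The desingularization problem asks for bounded traveling solutions $\omega=\zeta(x_1,x_2+Wt)$ which approximate this motion.

We take $\zeta$ odd in $x_1$ and work in $\Pi=\{x_1>0\}$. With $\bar x=(-x_1,x_2)$, put
\[
\mathcal G\zeta(x)=\frac1{2\pi}\int_\Pi\log\frac{|\bar x-x'|}{|x-x'|}\,\zeta(x')\,dx'.
\]
Given a vorticity function $f$, with primitive $F(s)=\int_0^sf$, we consider
\begin{equation}\label{pair}
\zeta=\lambda f(\psi)\ \text{ a.e. in }\Pi,\qquad \psi=\mathcal G\zeta-Wx_1-\mu,\qquad \int_\Pi\zeta\,dx=\kappa .
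\end{equation}
A bounded solution with compact support in $\Pi$ gives a weak traveling solution of \eqref{euler}, because $\zeta\nabla^\perp\psi=\lambda\nabla^\perp F(\psi)$ is divergence free.

Let $\cD(f)$ be the set of $\kappa>0$ such that, for \emph{every} large $\lambda$, problem \eqref{pair} has a solution $(\zeta^\lambda,\psi^\lambda,\mu^\lambda)$ which is even in $x_2$ and satisfies
\begin{equation}\label{conc}
\operatorname{supp}\zeta^\lambda\subset B_{C\lambda^{-1/2}}(r\mathbf e_1),\qquad \psi^\lambda\le C,\qquad \Big|\mu^\lambda-\frac{\kappa}{4\pi}\log\lambda\Big|\le C,
\end{equation}
with $C$ independent of $\lambda$. For the functions $f$ considered below, the odd extension of $\zeta^\lambda$ then converges, as a measure, to the pair of point vortices.

Norbury \cite{No} constructed vortex pairs with $f$ given and $\lambda$ undetermined. Burton \cite{Bu} prescribed the distribution of $\zeta$, in which case $f$ is increasing but unknown; see Wang \cite{Wa} for concentrated pairs of this type. Desingularization was achieved by Turkington \cite{Tu} for the Heaviside function, and by Smets and Van Schaftingen \cite{SV} for $f(s)=s_+^p$, $p>1$. Further constructions, finer asymptotics, uniqueness and stability for particular monotone functions can be found in \cite{AJQZ,CQZZ,DDMP,GH,HM}. In bounded domains, Long, Wang and Zeng \cite{LWZ} perturbed radial profiles with a smooth, one-signed, possibly non-monotone nonlinearity, under a nondegeneracy hypothesis.

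The closest earlier work, and the most general result on $\cD(f)$ known to us, is that of Cao, Lai and Zhan \cite{CLZ}. They assume that $f$ is nondecreasing and that
\begin{itemize}
\item[(H1)] $f=0$ on $(-\infty,0]$ and $f>0$ on $(0,\infty)$.
\end{itemize}
They prove that $\cD(f)=(0,\infty)$ if $f$ is bounded. For unbounded $f$, they obtain $\kappa\in\cD(f)$ from an Ambrosetti--Rabinowitz condition together with $\liminf_{s\to\infty}f(s)e^{-\vartheta s}=0$, for a certain $\vartheta\le4\pi/\kappa$. The bound $\psi^\lambda\le C$ does not appear in their statements, but their solutions satisfy it.

We remove the assumptions on monotonicity, sign and growth. Only two weak regularity conditions remain.
\begin{itemize}
\item[(F1)] $f$ is a locally bounded Borel function which vanishes on $(-\infty,0]$. Every point at which $f\ne0$ has a neighborhood on which $f$ has one sign and is bounded away from zero.
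\item[(F2)] The left limit $f(s-)$ exists for every $s>0$.
\end{itemize}
Among functions vanishing on $(-\infty,0]$, both conditions hold for all continuous functions and for all those treated in \cite{CLZ}. They also hold, after a change on a countable set, for every function with finite one-sided limits.

Our first result settles the bounded case.

\begin{theorem}\label{thm1}
Let $f$ be bounded and satisfy {\rm(F1)}. If $F(s)>0$ for some $s$, then $\cD(f)=(0,\infty)$. Otherwise $\cD(f)=\emptyset$.
\end{theorem}

This is the condition on $F$ that Berestycki and Lions \cite{BL} found for scalar field equations.

For unbounded $f$ the answer depends on $\kappa$. A \emph{radial vortex} of $f$ is a radial nonincreasing solution of
\[
-\Delta U=f(U)\ \text{ in }\R^2,\qquad U(y)=\frac{\kappa}{2\pi}\log\frac{R}{|y|}\ \text{ for }|y|\ge R,
\]
with $\kappa,R>0$. We call $\kappa$ its circulation, $R$ its radius and $U(0)$ its height. Let $\cK(f)$ be the set of circulations of radial vortices, and let $\kappa^*=\sup\cK(f)\in[0,\infty]$, with $\sup\emptyset=0$. These objects are determined by an ordinary differential equation.

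\begin{theorem}\label{thm2}
Let $f$ satisfy {\rm(F1)} and {\rm(F2)}. Then
\[
(0,\kappa^*)\subset\cD(f)\subset\cK(f).
\]
If $F$ is positive somewhere, then, with the convention $8\pi/0=\infty$,
\[
\kappa^*\ge\frac{8\pi}{\beta},\qquad\text{where}\quad \beta=\liminf_{s\to\infty}\frac{\log\max\{F(s),1\}}{s}.
\]
\end{theorem}

Only the value $\kappa^*$ is left undecided, and only when it belongs to $\cK(f)$. Here the sign of $f$ matters.

\begin{theorem}\label{thm3}
{\rm(i)} If $f\ge0$ satisfies {\rm(F1)} and {\rm(F2)}, then $\cD(f)=\cK(f)$.

{\rm(ii)} There is a sign-changing $f\in C^\infty(\R)$, vanishing on $(-\infty,0]$, for which $0<\kappa^*<\infty$, $\cK(f)=(0,\kappa^*]$ and $\cD(f)=(0,\kappa^*)$.
\end{theorem}

\begin{remarks}\leavevmode
\begin{itemize}
\item[1)] The hypotheses of \cite{CLZ} imply $\kappa\beta\le4\pi$, so Theorem \ref{thm2} contains both theorems of that paper. The constant $8\pi$ is optimal. For $f(s)=e^{\beta s}\mathbf 1_{\{s>0\}}$, $\beta>0$, we have $F<f/\beta$ on $(0,\infty)$, and \eqref{poh} below gives $\cD(f)=\cK(f)=(0,8\pi/\beta)$.
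\item[2)] Section \ref{example} contains a smooth nondecreasing $f$ with $\cK(f)=(0,\kappa^*]$ and $\kappa^*<\infty$. Its radial vortices of circulation $\kappa^*$ are all degenerate, since they maximize the circulation. Theorem \ref{thm3}(i) nevertheless gives pairs with exactly this circulation for every large $\lambda$.
\item[3)] The nonexistence statements concern families satisfying \eqref{conc}. We make no claim about uniqueness or stability.
\end{itemize}
\end{remarks}

The vorticity method of \cite{CLZ,Tu} relies on the convexity of $F$. Instead, we count the radial vortices of smooth approximations of $f$ modulo two, and continue them to pairs by degree theory, with estimates that are uniform in the approximation. At $\kappa^*$ we also need to keep the pairs below a given radial vortex. This is done by an inequality for level sets, Lemma \ref{geom}, which requires no monotonicity of $f$.

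\section{Proofs of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}

Throughout, $f$ satisfies (F1). We write $B_R=B_R(0)$, $\vr=|y|$ and $N\omega=-\frac1{2\pi}\log|\cdot|*\omega$. Solutions belong to $W^{2,p}_{\rm loc}$ for all $p<\infty$. For a radial solution of $-\Delta U=f(U)$, put $M(\vr)=-2\pi\vr U'(\vr)$. Then
\begin{equation}\label{ode}
\begin{gathered}
M'=2\pi\vr f(U),\qquad \big(\tfrac12U'^2+F(U)\big)'=-U'^2/\vr,\\
\big(M^2+8\pi^2\vr^2F(U)\big)'=16\pi^2\vr F(U).
\end{gathered}
\end{equation}
In particular, a radial vortex of circulation $\kappa$ satisfies
\begin{equation}\label{poh}
\kappa^2=8\pi\int_{\R^2}F(U)\,dy .
\end{equation}
Where $U'<0$ we may use $t=U(\vr)$ as the variable. The functions $A=\pi\vr^2$ and $P=M^2$ then solve
\begin{equation}\label{sys}
\frac{dA}{dt}=-\frac{4\pi A}{\sqrt P},\qquad \frac{dP}{dt}=-8\pi f(t)A .
\end{equation}
By Gronwall's inequality, a radial solution is therefore determined by its Cauchy data at a positive radius for as long as $U'<0$.

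For bounded $f$, we write $g_n\rightsquigarrow f$ if the following hold:
\begin{itemize}
\item the $g_n$ are uniformly bounded Borel functions vanishing on $(-\infty,0]$;
\item their primitives $G_n$ converge to $F$ locally uniformly;
\item every $s$ with $\pm f(s)>0$ has a neighborhood on which $\pm g_n\ge c>0$ for all large $n$.
\end{itemize}
The constant sequence $g_n=f$ is an example. A \emph{smooth nonlinearity} is a function $g\in C^\infty(\R)$ which vanishes on $(-\infty,0]$ and has $g$ and $g'$ bounded. Mollifying $f$ with nonnegative kernels supported in $(0,1/n)$ gives smooth nonlinearities $g_n\rightsquigarrow f$. Note also that the truncation $f(\min\{s,a\})$ preserves (F1) and (F2).

\begin{lemma}\label{closure}
Suppose that $g_n\rightsquigarrow f$, that $-\Delta u_n=g_n(u_n)$ in an open set, and that $u_n\to u$ locally uniformly. Then $u_n\to u$ in $C^1_{\rm loc}$ and $-\Delta u=f(u)$ a.e.
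\end{lemma}

\begin{proof}
Elliptic estimates give the $C^1_{\rm loc}$ convergence, and $g_n(u_n)\rightharpoonup\omega:=-\Delta u$ weakly-star. Passing to the limit in $g_n(u_n)\nabla u_n=\nabla G_n(u_n)$, we get $\omega\nabla u=f(u)\nabla u$. Thus $\omega=f(u)$ a.e.\ on $\{\nabla u\ne0\}$. On $\{\nabla u=0\}$ we have $\omega=0$ a.e. But $\omega\neq0$ a.e.\ on $\{f(u)\ne0\}$, by the last condition on $g_n$. Hence $f(u)=0$ a.e.\ on $\{\nabla u=0\}$ as well.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

\subsubsection{Variational problem}
Assume that $F$ is positive somewhere, put $s_0=\inf\{s:F(s)>0\}$, and fix $\kappa>0$. For $c>s_0$, let $j(c)$ be the infimum of
\[
J(v)=\frac12\int_{B_1}|\nabla v|^2-\frac{\kappa^2}{8\pi}\log I(v),\qquad I(v)=\int_{B_1}F(v),
\]
over radial nonincreasing $v\in H^1_0(B_1)$ with $0\le v\le c$ and $I(v)>0$. This is a variant of the mean field functional of \cite{CLMP}. The class is nonempty and $I\le\pi\max_{[0,c]}F$ on it, so the direct method gives a minimizer $v_c$. Set
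\[
R_c^2=\frac{\kappa^2}{8\pi I(v_c)},\qquad V_c(\vr)=v_c(\vr/R_c).
\]

\begin{lemma}\label{min}
There is $\vr_c\in[0,R_c)$ such that $V_c$ is constant on $[0,\vr_c]$, while $V_c'<0$ and $-\Delta V_c=f(V_c)$ on $(\vr_c,R_c)$. Moreover, $M(\vr_c+)=0$ and $M(R_c)=\kappa$.
\end{lemma}

\begin{proof}
Composition with radial diffeomorphisms preserves the class of competitors. These variations give the last identity in \eqref{ode} for $V_c$, in distributions on $(0,R_c)$. The constant of integration vanishes because the Dirichlet integral is finite. Therefore
\[
M(\vr)^2=8\pi\int_{B_\vr}\big[F(V_c(y))-F(V_c(\vr))\big]dy .
\]
So $M\ge0$ is continuous, $M(0+)=0$ and $M(R_c)=\kappa$. If $M(\vr)=0$, replacing $V_c$ by $V_c(\vr)$ in $B_\vr$ does not change $I$. By minimality, $V_c$ is then constant in $B_\vr$. Where $M>0$, differentiation gives $M'=2\pi\vr f(V_c)$.
\end{proof}

Call $L>0$ \emph{admissible} for $(f,\kappa)$ if $-\Delta U=f(U)$ has no radial nonincreasing solution in $\R^2\setminus\{0\}$ with $U(L)=0$ and $M(L)=\kappa$.

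\begin{lemma}\label{adm}
There are arbitrarily large admissible $L$.
\end{lemma}

\begin{proof}
For $c$ in a compact subset of $(s_0,\infty)$, $I(v_c)$ is bounded away from zero. Testing with $\min\{v_c,c-h\}$ gives, for small $h>0$,
\[
0\le j(c-h)-j(c)\le C\int_{c-h}^cf_+(t)\,|\{v_c>t\}|\,dt .
\]
Hence $j$ is locally Lipschitz, and $0\le-j'(c)\le Cf_+(c)|\{v_c=c\}|$ for a.e.\ $c$. As $c\downarrow s_0$ we have $I(v_c)\to0$, so $j(c)\to\infty$ and $R_c\to\infty$. Consequently there are $c$ arbitrarily close to $s_0$ with $f(c)>0$, $V_c(0)=c$ and $\vr_c>0$.

For such $c$, take $L=R_c$. A radial solution with $U(L)=0$ and $M(L)=\kappa$ equals $V_c$ on $[\vr_c,L]$. Thus $M(\vr_c)=0$, and $M'>0$ near $\vr_c$ by (F1). So $U'>0$ immediately to the left of $\vr_c$, and $L$ is admissible.
\end{proof}

\subsubsection{Counting radial vortices}
Let $g$ be a smooth nonlinearity. A nonconstant, nonincreasing radial solution of $-\Delta U=g(U)$ has $U'<0$ for $\vr>0$. Indeed, at a zero of $U'$ we would have $U''=0$ and $g(U)=0$, forcing $U$ to be constant. Let $U_b$ be the radial solution with $U_b(0)=b$. If it is a radial vortex, then $g(b)>0$. The heights of radial vortices thus form an open set, on which the circulation $m_g(b)=\int g(U_b)$ is smooth. By Sard's theorem, almost every $k$ is a regular value of $m_g$. The next lemma is proved by shooting, in the spirit of \cite{BLP}, but from the outside.

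\begin{lemma}\label{odd}
Let $k>0$ be a regular value of $m_g$, and let $L$ be admissible for $(g,k)$. Then the number of radial vortices of $g$ with circulation $k$ and radius less than $L$ is finite and odd.
\end{lemma}

\begin{proof}
Let $U^R$ be the radial solution on $(0,\infty)$ which equals $\frac{k}{2\pi}\log(R/\vr)$ for $\vr\ge R$, and let $M^R=-2\pi\vr (U^R)'$. Put
\[
\sigma(R)=M^R(0+)=k-\int g(U^R),\qquad E=\{R:U^R\text{ is nonincreasing}\}.
\]
The set $E$ is closed in $(0,\infty)$ and does not contain $L$. It contains all small $R$, since $M^R\ge k-\pi R^2\|g\|_\infty$. On $E$ we have $\sigma\ge0$. A point of $E$ with $\sigma>0$ is an interior point, because $M^R(\vr)$ is jointly continuous up to $\vr=0$. The points of $E$ with $\sigma=0$ are exactly the radii of the radial vortices of circulation $k$. It suffices to show that, near such a radius $R_0$, the set $E$ is a one-sided neighborhood of $R_0$.

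The function $Y=\partial_RU^R$ solves $-\Delta Y=g'(U^R)Y$ and is $O(1+|\log\vr|)$. So $\sigma$ is $C^1$, with $\sigma'(R)=\lim_{\vr\to0}(-2\pi\vr Y')$. Write $U^{R_0}=U_b$ and $Z=\partial_bU_b$. Evaluating the constant $\vr(Y'Z-YZ')$ at zero and at infinity, we get
\[
\sigma'(R_0)=-\frac{k}{2\pi R_0}\,m_g'(b)\ne0 .
\]
It remains to check that $R\in E$ when $R$ is close to $R_0$ and $\sigma(R)\ge0$. If not, there are $R_i\to R_0$ and $\vr_i>0$ with $\sigma(R_i)\ge0$ and $M^{R_i}(\vr_i)=0$. Necessarily $\vr_i\to0$. The bound $|M^{R_i}(\vr)|\le C|\vr^2-\vr_i^2|$ shows that $U^{R_i}(\vr_iy)\to b$ for every $y\ne0$. By dominated convergence,
\[
0=\sigma(R_i)+\int_{B_{\vr_i}}g(U^{R_i})\ge\pi\vr_i^2\big(g(b)+o(1)\big),
\]
which contradicts $g(b)>0$.
\end{proof}

\subsubsection{Asymptotic behavior}
We now work at the scale of the vortex core and put the axis of symmetry at $y_1=-1/\delta$. Let $\Pi_\delta=\{y_1>-1/\delta\}$ and $\Pi_0=\R^2$. The Green function of $\Pi_\delta$, $\delta>0$, is $K_\delta+\frac1{2\pi}\log\frac2\delta$, where
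\[
K_\delta(y,z)=\frac1{2\pi}\log\frac{|\mathbf e_1+\frac\delta2(y-\bar z)|}{|y-z|}.
\]
Fix $L$, and let $X$ be the space of continuous functions on $\overline{B_L}$ that are even in $y_2$. For a smooth nonlinearity $g$, with primitive $G$, and for $k>0$, consider the system
\begin{equation}\label{fix}
\begin{gathered}
u(y)=\int K_\delta(y,z)\omega(z)\,dz-\alpha y_1+c,\qquad \omega=g(u)\mathbf 1_{B_L},\\
\int\omega=k,\qquad \int y_1\omega=0,
\end{gathered}
\end{equation}
for $(u,\alpha,c)\in X\times\R^2$. It has the form $\Phi_\delta(u,\alpha,c)=0$, where $\Phi_\delta$ is a $C^1$ compact perturbation of the identity, continuous in small $\delta\ge0$. Let $\cS(\delta_0)$ be the set of solutions $(\delta,u,\alpha,c)$ with $0\le\delta\le\delta_0$ and $u\le0$ on $\partial B_L$. We extend $u$ to $\Pi_\delta$ by \eqref{fix}.

The following estimates are uniform when $\|g\|_\infty$, $k$ and $1/k$ stay bounded. On $\cS(\delta_0)$ we have $\int\omega\,\partial_1u=\int_{B_L}\partial_1G(u)=0$. Also $\int\omega\,\partial_1N\omega=0$, by antisymmetry. Hence
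\begin{equation}\label{alpha}
\alpha=\frac{k\delta}{4\pi}+O(\delta^2).
\end{equation}
Since $u\le0$ on $\partial B_L$ and $u>0$ somewhere in $B_L$, the constant $c$ is bounded, and so is $\|u\|_X$. Thus $\cS(\delta_0)$ is compact. For $\delta>0$, the function $u$ is the Green potential of $\omega$ minus $\alpha(y_1+1/\delta)+\mu$, where
\begin{equation}\label{mu}
\mu=\frac k{2\pi}\log\frac2\delta-\frac\alpha\delta-c .
\end{equation}
If $\delta_0$ is small, then $\alpha,\mu>0$, and the maximum principle gives $u\le0$ outside $B_L$. The same holds for $\delta=0$, when $u\to-\infty$ at infinity. In both cases $-\Delta u=g(u)$ in all of $\Pi_\delta$.

We write $\cS_n(\delta_0)$ for the set belonging to $g_n$ and $k_n$.

\begin{lemma}\label{limit}
Let $g_n\rightsquigarrow f$ be smooth nonlinearities and let $k_n\to\kappa>0$. If $(\delta_n,u_n,\alpha_n,c_n)\in\cS_n(\delta_0)$ and $\delta_n\to0$, then a subsequence of $u_n$ converges in $C^1_{\rm loc}(\R^2)$ to a radial vortex of $f$ with circulation $\kappa$ and radius at most $L$.
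\end{lemma}

\begin{proof}
By the bounds above and Lemma \ref{closure}, a subsequence converges in $C^1_{\rm loc}$ to $u=N\omega+c$. Here $\omega=f(u)$, $u\le0$ outside $B_L$, $\int\omega=\kappa$ and $\int y\,\omega=0$. Thus
\[
u=-\frac\kappa{2\pi}\log|y|+c+w,\qquad |w|+|y||\nabla w|\le C|y|^{-2}\quad\text{for }|y|\ge2L .
\]
We must show that $u$ is radial and nonincreasing. Since $f$ is not Lipschitz, we apply the moving plane method to $u_n$.

Fix a unit vector $e$ and $\tau_0>0$. Let $y^\tau$ be the reflection of $y$ in the line $\{y\cdot e=\tau\}$. Suppose $|y|=\Lambda$, $\tau\ge\tau_0$ and $d=y\cdot e-\tau>0$. Then $|y^\tau|^2=\Lambda^2-4\tau d$. If $|y^\tau|\ge\Lambda/2$, we obtain
\[
u(y^\tau)-u(y)\ge\frac{\kappa\tau_0d}{\pi\Lambda^2}-\frac{Cd}{\Lambda^3}.
\]
If $|y^\tau|<\Lambda/2$, the difference is at least $\frac\kappa{2\pi}\log2-o(1)$ as $\Lambda\to\infty$. So for each large $\Lambda$ it is at least $c_\Lambda|y^\tau-y|$, with $c_\Lambda>0$. By $C^1$ convergence, for large $n$ we have $u_n(y^\tau)>u_n(y)$ for all these $y$ and $\tau$.

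In the cap $B_\Lambda\cap\{y\cdot e>\tau\}$, the function $u_n(y^\tau)-u_n(y)$ solves a linear equation with bounded coefficient. Its boundary values are nonnegative and not identically zero. As in \cite{BN}, the maximum principle for domains of small measure and the strong maximum principle show that it is positive for all $\tau\in[\tau_0,\Lambda)$. Let $n\to\infty$, then $\Lambda\to\infty$, then $\tau_0\to0$. We get $u(y^\tau)\ge u(y)$ whenever $y\cdot e\ge\tau\ge0$. Since $e$ is arbitrary, the claim follows.
\end{proof}

Applied to constant sequences, the lemma shows that the elements of $\cS(0)$ are exactly the radial vortices of $g$ with circulation $k$ and radius at most $L$.

\begin{lemma}\label{nondeg}
If $k$ is a regular value of $m_g$, then $D\Phi_0$ is invertible at every element of $\cS(0)$.
\end{lemma}

\begin{proof}
Let $U=U_b$ be the vortex, and put $q=g'(U)$. By the Fredholm alternative it suffices to prove injectivity. An element of the kernel satisfies
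\[
v=N(qv)-\dot\alpha y_1+\dot c,\qquad \int qv=\int y_1qv=0 .
\]
Extend $v$ to $\R^2$, so that $-\Delta v=qv$, and write $v=\sum_{l\ge0}v_l(\vr)\cos l\theta$. The function $v_0$ is a multiple of $\partial_bU_b$, and $\int q\,\partial_bU_b=m_g'(b)\ne0$. So $v_0=0$. The function $v_1$ is a multiple of $U'$, and $\int y_1q\,\partial_1U=-k$. So $v_1=0$. For $l\ge2$, the quotient $w=v_l/U'$ tends to zero at $0$ and at $\infty$, and
\[
(\vr U'^2w')'=(l^2-1)U'^2w/\vr .
\]
By the maximum principle, $w=0$. Hence $v=0$ and $\dot\alpha=\dot c=0$.
\end{proof}

\begin{lemma}\label{cont}
Let $f$ be bounded and let $L$ be admissible for $(f,\kappa)$. Let $g_n\rightsquigarrow f$ be smooth nonlinearities, and let $k_n\to\kappa$ be regular values of $m_{g_n}$.
\begin{itemize}
\item[(a)] For large $n$, the set $\cS_n(0)$ has an odd number of elements.
\item[(b)] Let $a\in(0,\infty]$. Suppose that, for all small $\delta_0>0$ and all large $n$, there is a relatively open and closed set $\cT_n\subset\cS_n(\delta_0)$ on which $u\le a$, and which contains an odd number of elements of $\cS_n(0)$. Then $\kappa\in\cD(f)$, with $\psi^\lambda\le a$.
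\end{itemize}
\end{lemma}

\begin{proof}
(a) For large $n$, $L$ is admissible for $(g_n,k_n)$. Otherwise the offending solutions, which have uniformly bounded $M$, would have a limit contradicting the admissibility for $(f,\kappa)$, by Lemma \ref{closure}. Now apply Lemma \ref{odd}.

(b) No radial vortex of $f$ has circulation $\kappa$ and radius $L$. By Lemma \ref{limit}, we can therefore fix a small $\delta_0$ such that, for all large $n$, every element of $\cS_n(\delta_0)$ has $u<0$ on $\partial B_L$. The compact set $\cT_n$ is then open in the set of all solutions of \eqref{fix} with $0\le\delta\le\delta_0$. Choose a bounded open neighborhood of it whose closure contains no other solution. By Lemma \ref{nondeg}, the degree of $\Phi_0$ on its section at $\delta=0$ is odd. By the Leray--Schauder continuation theorem \cite{LS}, $\cT_n$ contains a connected set meeting both $\delta=0$ and $\delta=\delta_0$. By \eqref{alpha}, $\alpha$ takes every value in $(0,\kappa\delta_0/(8\pi))$ on this set.

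Let $\lambda$ be large and $\varepsilon=\lambda^{-1/2}$. For each large $n$, choose an element of $\cT_n$ with $\alpha=W\varepsilon$, and let $n\to\infty$ along a subsequence. By Lemma \ref{closure} we get a solution of \eqref{fix} for $f$ and $\kappa$. It satisfies \eqref{alpha}, $u\le\min\{a,C\}$, and $u\le0$ outside $B_L$. In particular $\delta>0$ and $\varepsilon/\delta=r+O(\varepsilon)$. Put
\[
x=\varepsilon(y+\mathbf e_1/\delta),\qquad \zeta^\lambda(x)=\lambda\omega(y),\qquad \psi^\lambda(x)=u(y),
\]
and define $\mu^\lambda$ by \eqref{mu}. Then \eqref{pair} and \eqref{conc} hold.
\end{proof}

\subsubsection{The necessary condition}
Let $\kappa\in\cD(f)$ and $\varepsilon=\lambda^{-1/2}$. Put $u_\lambda(y)=\psi^\lambda(r\mathbf e_1+\varepsilon y)$ and $\omega_\lambda=f(u_\lambda)$. Then
\begin{equation}\label{blow}
u_\lambda=N\omega_\lambda+\frac1{2\pi}\int\log|2r\mathbf e_1+\varepsilon(y-\bar z)|\,\omega_\lambda(z)\,dz-W\varepsilon y_1+c_\lambda .
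\end{equation}
By \eqref{conc}, the functions $\omega_\lambda$, their supports and the constants $c_\lambda$ are uniformly bounded. By Lemma \ref{closure}, applied to a truncation of $f$, a subsequence converges to a function
\begin{equation}\label{entire}
u=N\omega+c,\qquad \omega=f(u)\ \text{bounded with compact support},\qquad \int\omega=\kappa .
\end{equation}

To analyze $u$ we use Brock's continuous Steiner symmetrization \cite{Br}. Given a direction and a compactly supported Lipschitz function $w\ge0$, it produces functions $w^\tau$, $\tau\ge0$, by deforming the superlevel sets of $w$ along lines in that direction. A section consisting of one interval with midpoint $s$ is translated so that its midpoint becomes $e^{-\tau}s$. We need the following facts from \cite{Br}; the second combines Theorems 6.1 and 6.2 there.
\begin{itemize}
\item[(B1)] The deformation preserves measures and inclusions of sets, commutes with truncation of functions, and does not increase the Dirichlet integral. If $w$ is supported in $B_\Lambda$, so is $w^\tau$, and $|w^\tau-w|\le\Lambda\operatorname{Lip}(w)\tau$.
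\item[(B2)] Let $w$ be $C^1$ on $O=\{0<w<\sup w\}$. Suppose that $\int|\nabla w|^2-\int|\nabla w^\tau|^2=o(\tau)$ as $\tau\to0$, for every direction. Then $O\cap\{\nabla w\ne0\}$ is a disjoint union of open annuli, possibly of inner radius zero. On each annulus $w$ is radially decreasing about the center, and in the inner disc $w$ is at least its value on the inner circle.
\end{itemize}
The estimate in (B1), applied to distance functions, and the preservation of inclusions give
\begin{equation}\label{speed}
\inf_{B_{C\tau}(y)}w\le w^\tau(y)\le\sup_{B_{C\tau}(y)}w\qquad\text{for small }\tau .
\end{equation}

\begin{lemma}\label{nec}
We have $\cD(f)\subset\cK(f)$. If $f$ is smooth, the function \eqref{entire} is a translate of a radial vortex.
\end{lemma}

\begin{proof}
For large $l$, put $w=(u+l)_+$ and $D_l(\tau)=\int|\nabla w|^2-\int|\nabla w^\tau|^2$. By (B1), applied to truncations, $D_l(\tau)$ is nonnegative and nondecreasing in $l$. By convexity,
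\begin{equation}\label{brock}
D_l(\tau)\le2\int\nabla w\cdot\nabla(w-w^\tau)=2\int\omega\,(w-w^\tau)+2\int_{\{u=-l\}}|\nabla u|\,w^\tau\,ds .
\end{equation}
The quotient $\tau^{-1}[F(w^\tau-l)-F(w-l)-\omega(w^\tau-w)]$ is bounded and tends to zero a.e. At critical points of $w$ this follows from \eqref{speed}. At almost every other point, $F$ is differentiable at $u(y)$ with derivative $\omega(y)$. Since $\int F(w^\tau-l)=\int F(w-l)$, the first term on the right of \eqref{brock} is $o(\tau)$.

Let $\Lambda=e^{2\pi l/\kappa}$. After dilation by $1/\Lambda$, the curves $\{u=t\}$ with $|t+l|\le1$ become $C^2$-close to circles about the origin as $l\to\infty$. So the sections of the enclosed sets are intervals with midpoints $o(\Lambda)$. Since $|\nabla u|\le C/\Lambda$ there, we have $w^\tau\le\epsilon_l\tau$ on $\{u=-l\}$ for small $\tau$, where $\epsilon_l\to0$. Hence $\limsup_{\tau\to0}D_l(\tau)/\tau\le2\kappa\epsilon_l$. By monotonicity in $l$, $D_l(\tau)=o(\tau)$ for every large $l$.

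Now apply (B2), noting that $\nabla u\ne0$ near infinity. After a translation, $u$ is radial with $u'<0$ on some set $\{|y|>\vr_0\}$. On $\{|y|=\vr_0\}$ we have $\nabla u=0$ and $u=b$, say, and $u\ge b$ inside. If $\vr_0=0$, then $u$ is a radial vortex.

Let $\vr_0>0$. If $f(b)<0$, then $u'>0$ just outside $B_{\vr_0}$, which is false. If $f(b)>0$, Hopf's lemma inside $B_{\vr_0}$ contradicts $\nabla u=0$. So $f(b)=0$. Replacing $u$ by $b$ in $B_{\vr_0}$ then gives a radial vortex of circulation $\kappa$. For smooth $f$ this case is excluded by uniqueness for the radial equation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
If $F\le0$, then $\cK(f)=\emptyset$ by \eqref{poh}, and $\cD(f)=\emptyset$ by Lemma \ref{nec}. Otherwise, let $\kappa>0$. Choose $L$ by Lemma \ref{adm}, mollifications $g_n$ of $f$, and regular values $k_n\to\kappa$. Lemma \ref{cont}, with $\cT_n=\cS_n(\delta_0)$ and $a=\infty$, gives $\kappa\in\cD(f)$.
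\end{proof}

\subsection{Proof of Theorem \ref{thm2}}\label{sec2}
By Lemma \ref{nec} and \eqref{poh}, we may assume that $F$ is positive somewhere.

Suppose first that $f(c)=0$ for some $c>s_0$. Theorem \ref{thm1} applies to $f\mathbf 1_{(-\infty,c)}$. The resulting $\psi^\lambda$ is harmonic in the bounded open set $\{\psi^\lambda>c\}$, which is therefore empty. So $\psi^\lambda$ solves \eqref{pair} for $f$, and $\cD(f)=\cK(f)=(0,\infty)$.

By (F1) and connectedness, the only other case is
\begin{equation}\label{case}
F\le0\ \text{ on }(-\infty,s_0],\qquad F(s_0)=0,\qquad f>0\ \text{ on }(s_0,\infty).
\end{equation}
We assume \eqref{case} and (F2) in the rest of this subsection. By \eqref{poh}, a radial vortex has height greater than $s_0$. Let $m$ be its circulation. The function $M$ increases while $U>s_0$, and the last identity in \eqref{ode} gives
\begin{equation}\label{Mlow}
M\ge m\quad\text{where }U\le s_0 .
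\end{equation}
In particular, $U'<0$ for all $\vr>0$.

\begin{lemma}\label{uniq}
Two radial solutions with the same value $b>s_0$ at the origin coincide up to the first positive zero of the derivative of either.
\end{lemma}

\begin{proof}
By \eqref{sys}, it suffices to work near the origin. Let $f_0=f(b-)>0$ and $s=b-t$. For both solutions, $A_i\sim4\pi s/f_0$ and $\sqrt{P_i}\sim4\pi s$ as $s\downarrow0$. So $z=(A_1/A_2-1,\,P_1/P_2-1)^T$ tends to zero, and \eqref{sys} gives
\[
s\frac{dz}{ds}=\left[\begin{pmatrix}0&-1/2\\2&-2\end{pmatrix}+o(1)\right]z .
\]
The matrix has the double eigenvalue $-1$. Hence some positive definite quadratic form in $z$ is nonincreasing in $s$ for small $s$. As it tends to zero when $s\downarrow0$, it vanishes.
\end{proof}

\begin{lemma}\label{interval}
We have $(0,\kappa^*)\subset\cD(f)$.
\end{lemma}

\begin{proof}
Let $0<\kappa<\kappa^*$, and take a radial vortex of height $a$ and circulation greater than $\kappa$. We shall construct pairs with $\psi^\lambda\le a$, so we may replace $f$ by $f(\min\{s,a+1\})$. By mollification and Lemma \ref{closure}, there is a radial solution $U_b$ on $\R^2$ with any given value $b$ at the origin. Let $\cB$ be the set of heights of radial vortices. By Lemma \ref{uniq}, $U_b$ is unique for $b\in\cB$. Denote its circulation by $m(b)$.

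Let $g_n\rightsquigarrow f$ and $b_n\to b\in\cB$. By Lemmas \ref{closure} and \ref{uniq}, radial solutions for $g_n$ with value $b_n$ at the origin converge to $U_b$ in $C^1_{\rm loc}$. For large $n$ they decrease in a fixed neighborhood of the origin, since $g_n>0$ near $b$. So they are radial vortices, and their radii and circulations converge. Taking $g_n=f$, we see that $\cB$ is open and $m$ is continuous.

Let $(b_-,a]$ be the largest interval of this form in $\cB$. We claim that $m(a_0)<\kappa$ for some $a_0$ in it. Suppose instead that $m\ge\kappa$ there.

If $b_->s_0$, take a limit of $U_b$ as $b\downarrow b_-$. It is a nonincreasing solution, for which $M$ increases while $U>s_0$, and $M\ge\kappa$ where $U<s_0$, by \eqref{Mlow}. So it is a radial vortex, and $b_-\in\cB$. This contradicts the openness of $\cB$.

If $b_-=s_0$, put $\hat f(s)=f(s+s_0)\mathbf 1_{\{s>0\}}$. By Theorem \ref{thm1} and Lemma \ref{nec}, $\hat f$ has a radial vortex of any circulation $k>0$. If its height $\hat b$ is at least $2t$, then \eqref{sys} gives $A(t)\ge4\pi t/\|f\|_\infty$, while $k\ge A(t)\inf_{[t,\infty)}\hat f$. Thus $\hat b\to0$ as $k\to0$. By Lemma \ref{uniq}, $U_{s_0+\hat b}$ has $M=k$ at the level $s_0$. For small $k$ this contradicts \eqref{Mlow}, and the claim is proved.

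Now let $g_n$ be mollifications of $f$, and let $k_n\to\kappa$ be regular values. For large $n$, every $b\in[a_0,a]$ is the height of a radial vortex of $g_n$. These vortices have uniformly bounded radii, and $m_{g_n}(a_0)<k_n<m_{g_n}(a)$. Choose an admissible $L$ larger than all the radii, and put
\[
\cT_n=\cS_n(\delta_0)\cap\{a_0<\max u<a\}.
\]
This set contains an odd number of elements of $\cS_n(0)$. Since $m(a_0)\ne\kappa\ne m(a)$, Lemma \ref{limit} shows that $\max u\notin\{a_0,a\}$ on $\cS_n(\delta_0)$ for small $\delta_0$ and large $n$. So $\cT_n$ is open and closed, and Lemma \ref{cont} applies.
\end{proof}

\begin{lemma}\label{growth}
If $\liminf_{c\to\infty}e^{-8\pi c/\kappa}F(c)=0$, then $\kappa\in\cK(f)$.
\end{lemma}

\begin{proof}
We use the minimizers of Lemma \ref{min}. Suppose that $c>s_0+1$ and $V_c(0)=c$, and define $\vr_1$ by $V_c(\vr_1)=c-1$. By \eqref{ode}, $|V_c'|^2\le2F(c)$ on $(0,\vr_1)$. Hence $\vr_1\ge(2F(c))^{-1/2}$. With $\ell=\log(R_c/\vr_1)$, we obtain
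\begin{align*}
j(c)&\ge\frac12\int_{B_{R_c}}|\nabla V_c|^2+\frac{\kappa^2}{4\pi}\log R_c-C\\
&\ge\frac{\pi(c-1)^2}{\ell}+\frac{\kappa^2}{4\pi}(\ell+\log\vr_1)-C
\ \ge\ \kappa c-\frac{\kappa^2}{8\pi}\log F(c)-C .
\end{align*}
The right side tends to infinity along a sequence $c\to\infty$, whereas $j$ is nonincreasing. So $b:=V_c(0)<c$ for some $c$. Since $I(v_c)>0$, we have $b>s_0$ and $f(b)>0$.

If $\vr_c>0$, add to $V_c$ a radially decreasing bump of small size $h$, supported in $B_{\vr_c}$. This increases $I$ at order $h$ and the Dirichlet integral at order $h^2$, contradicting minimality. Thus $\vr_c=0$, and $V_c$ extends to a radial vortex of circulation $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Combine Lemmas \ref{nec}, \ref{interval} and \ref{growth}. The hypothesis of the last one holds whenever $\kappa\beta<8\pi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

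\subsubsection{A comparison principle}
Let $g$ be bounded and satisfy (F1) and (H1). For a continuous function $u$ such that $\{u>0\}$ is bounded, and for $t\ge0$, put
\[
A_u(t)=|\{u>t\}|,\qquad P_u(t)=8\pi\int_t^\infty g(s)A_u(s)\,ds=8\pi\int\big(G(u)-G(t)\big)_+dy .
\]
For a radial vortex these are the functions in \eqref{sys}. Thus radial vortices satisfy, with equality,
\begin{equation}\label{key}
-A_u'\sqrt{P_u}\ge4\pi A_u\qquad\text{a.e. on }(0,\max u).
\end{equation}
Fix a radial vortex of $g$ with height $a$ and associated functions $\bar A,\bar P$. We say that $u$ is \emph{dominated} if $P_u\le\bar P$; this implies $\max u\le a$. We say that $u$ is \emph{strictly dominated} if $\max u<a$ and $P_u<\bar P$ on $[0,a)$. On a fixed ball, the first condition is closed and the second is open in the uniform topology.

\begin{lemma}\label{comp}
If $u$ is dominated and satisfies \eqref{key}, then $A_u/\bar A$ and $P_u/\bar P$ are nonincreasing on $[0,a)$. If also $P_u(0)<\bar P(0)$, then $u$ is strictly dominated.
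\end{lemma}

\begin{proof}
Put $\xi=A_u/\bar A$, $\eta=P_u/\bar P$ and $b=\max u$. Since $A_u$ is nonincreasing, \eqref{key} gives, in distributions on $(0,b)$,
\begin{equation}\label{ratio}
(\log\xi)'\le(\eta^{-1/2}-1)(\log\bar A)'\le0 .
\end{equation}
So $\xi$ is nonincreasing, and $P_u(t)=\int_t^a\xi\,|\bar P'|\le\xi(t)\bar P(t)$. That is, $\eta\le\xi$. It follows that $\eta'=(\xi-\eta)\bar P'/\bar P\le0$.

Let $\eta(0)<1$, and put $\gamma=1-\sqrt{\eta(0)}$. Then $\eta<1$, and $\eta^{-1/2}-1\ge\gamma\eta^{-1/2}\ge\gamma\xi^{-1/2}$ on $(0,b)$. By \eqref{ratio}, $2\sqrt\xi-\gamma\log\bar A$ is nonincreasing there. Hence $\bar A$ is bounded away from zero on $(0,b)$, and $b<a$.
\end{proof}

For smooth $g$, every element of $\cS(\delta_0)$ satisfies
\begin{equation}\label{lions}
P_u(0)\le k^2 .
\end{equation}
This is the argument of Lions \cite{Li}. Put $M_u(t)=\int_{\{u>t\}}g(u)$. At regular values,
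\[
M_u=\int_{\{u=t\}}|\nabla u|\,ds,\qquad -A_u'=\int_{\{u=t\}}|\nabla u|^{-1}ds,\qquad M_u'=gA_u' .
\]
The Cauchy--Schwarz and isoperimetric inequalities give $-A_u'M_u\ge4\pi A_u$. So $-(M_u^2)'\ge8\pi gA_u$, and $M_u^2\ge P_u$, which gives \eqref{lions}. The computation also shows that \eqref{key} is stronger than the classical inequality $-A_u'M_u\ge4\pi A_u$.

\subsubsection{An inequality for level sets}\label{setting}
Let $f$ satisfy (F1), (F2) and (H1). Let $\bar U$ be a radial vortex with circulation $\kappa$, height $a$ and radius $\bar R$. Put $f_0=f(a-)>0$, and redefine $f=f_0$ on $(a,\infty)$. This is harmless, since our pairs will satisfy $\psi^\lambda\le a$.

We choose approximations adapted to $\bar U$. The function $f(\bar U(y))$ tends to $f_0$ as $y\to0$, $y\neq0$. Replace it by $f_0$ on $B_{2/n}$, mollify at scale $1/n$, and cut off near $\partial B_{\bar R}$. This gives uniformly bounded, smooth radial functions $\bar\omega_n\to f(\bar U)$ a.e., which are positive exactly in $B_{\bar R}$ and constant near $0$. They are uniformly positive on compact subsets of $B_{\bar R}$, and $\bar\omega_n(y)\to f_0$ as $(n,y)\to(\infty,0)$.

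Let $\bar U_n$ be the radial solution of $-\Delta\bar U_n=\bar\omega_n$ with $\bar U_n(\bar R)=0$. After multiplication by constants tending to $1$, we have $\bar U_n(0)=a$. Also $\bar U_n\to\bar U$ in $C^1_{\rm loc}$. Define $g_n$ by $g_n(\bar U_n)=\bar\omega_n$, and let it be constant on $[a,\infty)$. Then $g_n$ is a smooth nonlinearity satisfying (H1), and $\bar U_n$ is a radial vortex of $g_n$ with circulation $\bar\kappa_n\to\kappa$. Since $G_n(\bar U_n(\vr))=\int_\vr^{\bar R}\bar\omega_n|\bar U_n'|$, we have
\begin{equation}\label{gn}
g_n\rightsquigarrow f,\qquad g_n(s)\to f_0\ \text{ as }(n,s)\to(\infty,a).
\end{equation}
Choose regular values $k_n<\bar\kappa_n$ of $m_{g_n}$ with $k_n\to\kappa$.

\begin{lemma}\label{geom}
Let $(\delta_n,u_n,\alpha_n,c_n)\in\cS_n(\delta_0)$ with $\delta_n\to0$. If $u_n$ converges to a radial vortex $U$ of height $a$, then $u_n$ satisfies \eqref{key} for large $n$.
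\end{lemma}

\begin{proof}
We show that, for large $n$, every component $\Omega$ of $\{u_n>t\}$, with $t>0$ a regular value, satisfies
\begin{equation}\label{key2}
\Big(\int_{\partial\Omega}\frac{ds}{|\nabla u_n|}\Big)^2\int_\Omega\big(G_n(u_n)-G_n(t)\big)dy\ge2\pi|\Omega|^2 .
\end{equation}
This gives $\sqrt{P_{u_n}(t)}\int_{\partial\Omega}|\nabla u_n|^{-1}ds\ge4\pi|\Omega|$, and \eqref{key} follows by summing over components and using Sard's theorem. Since $u_n$ is superharmonic, $\partial\Omega$ is a single smooth closed curve.

\emph{Step 1. Nearly circular components.} We prove \eqref{key2} when $\partial\Omega$, after a similarity, is sufficiently $C^1$-close to the unit circle. Take the centroid as origin, and let $h=y\cdot\nu>0$, with $\nu$ the outer normal. The Pohozaev identity reads
\[
4\int_\Omega\big(G_n(u_n)-G_n(t)\big)dy=\int_{\partial\Omega}|\nabla u_n|^2h\,ds .
\]
By H\"older's inequality, it therefore suffices to prove
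\[
\Big(\int_{\partial\Omega}h^{1/3}ds\Big)^3\ge8\pi|\Omega|^2 .
\]
We use a Fourier expansion, as Fuglede \cite{Fu} did for the perimeter. Scale so that $|\Omega|=\pi$, and write the boundary as $\vr^2=1+\phi(\theta)$. Then $\int\phi=0$ and $\int(1+\phi)^{3/2}e^{i\theta}d\theta=0$. So the first Fourier coefficients of $\phi$ are $O(\|\phi\|_2^2)$, and $\int\phi'^2\ge3\int\phi^2$ for small $\|\phi\|_{C^1}$. Hence
\begin{align*}
\int_{\partial\Omega}h^{1/3}ds&=\int_0^{2\pi}\Big((1+\phi)^2+\frac{\phi'^2}4\Big)^{1/3}d\theta\\
&\ge2\pi+\int_0^{2\pi}\Big(\frac{\phi'^2}{12}-\frac{\phi^2}9-C\|\phi\|_{C^1}(\phi^2+\phi'^2)\Big)d\theta\ge2\pi,
\end{align*}
as required.

Suppose now that \eqref{key2} fails along a subsequence, for components $\Omega_n$ at levels $t_n\to t_*\in[0,a]$. If $t_*<a$, then $\partial\Omega_n$ converges in $C^1$ to a circle, because $U'<0$ for $\vr>0$. This contradicts Step 1. So $t_*=a$, and $\Omega_n$ shrinks to the origin.

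\emph{Step 2. Rescaling near the maximum.} Let $d_n=\operatorname{diam}\Omega_n$, and let $y_n$ maximize $u_n$ in $\Omega_n$. Put
\[
v_n(y)=d_n^{-2}\big(u_n(y_n+d_ny)-t_n\big),\qquad D_n=d_n^{-1}(\Omega_n-y_n)\subset B_1 .
\]
By \eqref{gn}, $\omega_n=g_n(u_n)$ tends to $f_0$ uniformly on $B=B_{\sqrt{d_n}}(y_n)$. The failure of \eqref{key2} gives
\begin{equation}\label{fail}
(f_0+o(1))\Big(\int_{\partial D_n}\frac{ds}{|\nabla v_n|}\Big)^2\int_{D_n}v_n\le2\pi|D_n|^2 .
\end{equation}
Let $\ell_n\ge2$ be the length of $\partial D_n$. Since $\int_{\partial D_n}|\nabla v_n|\le C|D_n|$, the boundary integral in \eqref{fail} is at least $c\ell_n^2/|D_n|$.

Next we prove a crude form of P\'olya's bound for torsional rigidity \cite{Po}. For $s\le\ell_n$, a covering by discs shows that the $s$-neighborhood of $\partial D_n$ has area at most $8\pi\ell_ns$. So half of $D_n$ lies at distance at least $|D_n|/(16\pi\ell_n)$ from the boundary. Comparison in inscribed discs gives $v_n\ge c|D_n|^2/\ell_n^2$ on that half.

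The left side of \eqref{fail} is therefore at least $c\ell_n^2|D_n|$. Thus $|D_n|\ge c\ell_n^2$, and consequently $v_n(0)\ge c$. Comparison in $B_1$ gives $v_n(0)\le C$.

\emph{Step 3. The limit is an ellipse.} With $B'=B_{4d_n}(y_n)$, split
\[
\omega_n=f_0\mathbf 1_B+(\omega_n-f_0)\mathbf 1_{B'}+(\omega_n-f_0)\mathbf 1_{B\setminus B'}+\omega_n\mathbf 1_{\R^2\setminus B}.
\]
The Newtonian potential of the first term is quadratic in $B$. That of the second contributes to $v_n$ a constant plus $o(1)$ in $C^1(\overline{B_2})$. The potentials of the last two terms, and the function $u_n-N\omega_n$, are harmonic in $B'$. On $B_{2d_n}(y_n)$ their third derivatives are $o(d_n^{-1})$, $O(d_n^{-1/2})$ and $O(1)$, respectively. Since $\nabla v_n(0)=0$, it follows that
\[
v_n(y)=v_n(0)-\tfrac12\,y\cdot H_ny+o(1)\quad\text{in }C^1(\overline{B_2}),
\]
with symmetric matrices $H_n$ of trace $f_0$. Every ray from $0$ meets $\partial D_n$ within distance $1$, so $H_n\ge c\,\mathrm{Id}$. Along a subsequence, $H_n\to H>0$ and $v_n(0)\to\gamma>0$. Then $\partial D_n$ converges in $C^1$ to the ellipse $y\cdot Hy=2\gamma$, which encloses the area $A=2\pi\gamma/\sqrt{\det H}$.

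The two integrals in \eqref{fail} tend to $A/\gamma$ and $\gamma A/2$. In the limit, \eqref{fail} becomes $\operatorname{tr}H\le2\sqrt{\det H}$. So the ellipse is a circle, and Step 1 gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(i)]
By the beginning of Section \ref{sec2}, we may assume \eqref{case}. Since $f\ge0$, (F1) gives $f=0$ on $(-\infty,s_0]$. Replacing $f$ by $f(\cdot+s_0)$ changes neither $\cD(f)$ nor $\cK(f)$, so we may assume (H1). Let $\kappa\in\cK(f)$, and use the setting of Section \ref{setting}. Domination now refers to $\bar U_n$, whose functions we denote by $\bar A_n,\bar P_n$. Those of $\bar U$ are $\bar A,\bar P$. We apply Lemma \ref{cont} to the set $\cT_n$ of dominated elements of $\cS_n(\delta_0)$.

\emph{Parity and choice of $L$.} Every $b>0$ is the height of a radial vortex $U_b$ of $g_n$, and $m_{g_n}(b)\ge4\pi(b-a)$ because $g_n$ is constant above $a$. So $\Gamma_n=\{b>0:m_{g_n}(b)\le k_n\}$ is bounded. By Lemma \ref{comp}, the heights of dominated vortices form an open and closed subset of $\Gamma_n$.

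Let $K=\sup_n\|g_n\|_\infty$ and $t_1=\kappa^2/(32\pi^2K\bar R^2)$. For large $n$, every $b\in\Gamma_n$ with $b\le t_1$ belongs to that subset. Indeed, let $0\le t\le b$. If $A_{U_b}(t)\ge\pi\bar R^2$, then $A_{U_b}\ge\bar A_n$ on $[0,t]$, and so $P_{U_b}(t)-\bar P_n(t)\le k_n^2-\bar\kappa_n^2<0$. Otherwise,
\[
P_{U_b}(t)\le\kappa^2/4<\bar\kappa_n^2-\kappa^2/4\le\bar P_n(t).
\]
The rest of $\Gamma_n$ is therefore a finite union of compact intervals in $(t_1,\infty)$. As $k_n$ is a regular value, the number of undominated radial vortices of circulation $k_n$ is even.

The radii of these vortices are bounded independently of $n$. Indeed, $g_n\ge c_1>0$ on $[t_1/2,\infty)$, and so $2\pi t_1/K\le A(t_1/2)\le k_n/c_1$. Hence $\sqrt P\ge2\pi c_1t_1/K$ on $[0,t_1/2]$, and \eqref{sys} gives $A(0)\le(k_n/c_1)e^{K/c_1}$. Choose an admissible $L$ larger than all these radii. By Lemma \ref{cont}(a), $\cT_n$ contains an odd number of elements of $\cS_n(0)$.

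\emph{Isolation.} The set $\cT_n$ is closed. To prove that it is open, we show that its elements are strictly dominated when $\delta_0$ is small and $n$ is large. If not, there are $\delta_n\to0$ and corresponding $u_n$, along a subsequence, which are dominated but not strictly dominated. By Lemma \ref{limit}, we may assume that they converge to a radial vortex $U$ of circulation $\kappa$, with $P_U\le\bar P$ and height $b\le a$. By \eqref{lions}, $P_{u_n}(0)<\bar P_n(0)$. If $b=a$, Lemmas \ref{geom} and \ref{comp} give a contradiction.

Let $b<a$. The ratio $\xi=A_U/\bar A$ is nonincreasing by Lemma \ref{comp}. It vanishes on $[b,a)$, and $\int_0^a(\xi-1)|\bar P'|=P_U(0)-\bar P(0)=0$. So $\xi>1$ on some interval $[0,t_0]$ with $t_0>0$. Then $P_U(t_0)<\bar P(t_0)$, and Lemma \ref{comp} gives $P_U<\bar P$ on $[t_0,a)$.

Fix $b'\in(b,a)$. For large $n$, uniform convergence gives $\max u_n<b'$ and $P_{u_n}<\bar P_n$ on $[t_0,b']$. It also gives $A_{u_n}>\bar A_n$ on $[0,t_0]$, where consequently $P_{u_n}-\bar P_n\le P_{u_n}(0)-\bar P_n(0)<0$. So $u_n$ is strictly dominated, again a contradiction.

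Lemma \ref{cont} now gives $\kappa\in\cD(f)$, with $\psi^\lambda\le a$. The reverse inclusion is Lemma \ref{nec}.
\end{proof}

\subsubsection{A sign-changing example}\label{example}
Let $f_1$ be smooth and nondecreasing and satisfy (H1), with $f_1=1$ on $[1,4]$ and $f_1(s)=e^s$ for $s\ge5$. Every $b>0$ is the height of a radial vortex of $f_1$. Let $m_1(b)$ be its circulation. By \eqref{sys}, $-d\sqrt P/dt=4\pi f_1A/\sqrt P\le4\pi$, with equality when $f_1$ is constant on $[t,b]$. Hence $m_1(b)\le4\pi b$ and $m_1(4)\ge12\pi$.

Above the level $5$, the vortex equals $b-2\log(1+e^b\vr^2/8)$. So $A(5)\to0$ and $\sqrt{P(5)}\to8\pi$ as $b\to\infty$. By \eqref{sys}, $A(0)\to0$ and $m_1(b)\to8\pi$. Therefore $m_1$ attains a maximum $\kappa_1\ge12\pi$, and $\cK(f_1)=(0,\kappa_1]$. Moreover, $\mathcal I=\{b:m_1(b)\ge3\kappa_1/4\}$ is a compact subset of $(0,\infty)$.

\begin{proof}[Proof of Theorem \ref{thm3}(ii)]
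We surround the vortices of $f_1$ by a distant ring of weak negative vorticity. Take $0\le\chi\in C_c^\infty(0,1)$, $\chi\not\equiv0$. For large $T$, put
\[
f(s)=f_1(s-T)-\gamma\chi(s),\qquad \gamma=e^{-8\pi T/\kappa_1}.
\]
A radial vortex of $f$ has height $T+b$ with $b>0$, and its circulation $m(b)$ is at most $m_1(b)$.

For $b\in\mathcal I$, the radial solution $U$ with $U(0)=T+b$ reaches the level $1$ at a radius comparable to $e^{2\pi T/m_1(b)}$. The product of $\gamma$ and the square of this radius is exponentially small in $T$. So $U$ is a radial vortex whose radius $R$ is of the same order. Uniformly on $\mathcal I$, as $T\to\infty$,
\begin{equation}\label{scales}
\gamma R^2\log R\to0,\qquad \gamma R^6\to\infty,\qquad M=m_1(b)+o(1)\ \text{ where }U\le T .
\end{equation}
Hence $\kappa^*$ is finite and attained for large $T$. Every maximizer $b$ lies in $\mathcal I$ and satisfies $m'(b)=0$. By Theorem \ref{thm2}, it remains to show that $\kappa^*\notin\cD(f)$.

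\emph{Step 1. A negative coefficient.} Let $U$ be any radial vortex of circulation $\kappa^*$, and let $q=f'(U)$. Since $m'(b)=0$, a multiple $Y$ of $\partial_bU$ satisfies $-\Delta Y=qY$, with $Y=1$ for $\vr\ge R$. Let $v(\vr)\cos2\theta$ be the smooth solution of the same equation with $v=\vr^2+O(\vr^{-2})$ at infinity. It exists because, by the proof of Lemma \ref{nondeg}, no nonzero solution in this mode decays. We claim that, for large $T$,
\begin{equation}\label{Q}
Q:=\frac14\int_{\R^2}f''(U)\,Yv^2\,dy<0 .
\end{equation}

The core $\{U>T\}$ has radius comparable to $1$. Outside it, $q$ vanishes except on an annulus $\{cR<\vr<R\}$, where it is $O(\gamma)$. Integrating inward from $R$, we get $\vr Y'=O(\gamma R^2)$ outside the core. By \eqref{scales}, $Y=1+o(1)$ there. In the core, $Y$ is a multiple of $\partial_bU$, whose Cauchy data on the boundary of the core are bounded away from zero for $b\in\mathcal I$. So $Y=O(1)$ in the core.

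For $\vr\le cR$, the function $v$ is a multiple of its analogue for $f_1$. That analogue is bounded in the core and is $\vr^2+O(\vr^{-2})$ outside it, uniformly on $\mathcal I$. Continuing across the annulus, where $R^2q\to0$, we find that the multiple is $1+o(1)$, and that $v=(1+o(1))\vr^2$ on the annulus.

Thus the core contributes $O(1)$ to $Q$. With $p=2\pi/m_1(b)$, we have $U=p^{-1}\log(R/\vr)+o(1)$ on the annulus. Therefore
\[
4Q=O(1)-2\pi p\,\gamma R^6\Big(\int_0^1\chi''(s)e^{-6ps}ds+o(1)\Big).
\]
The integral equals $36p^2\int_0^1\chi(s)e^{-6ps}ds>0$. Now \eqref{Q} follows from \eqref{scales}, uniformly over the maximizers. We fix such a $T$.

\emph{Step 2. The circulation of nearby pairs.} Suppose that $\kappa^*\in\cD(f)$. Translate the functions $u_\lambda$ in \eqref{blow}, by bounded amounts, so that $\int y_1\omega_\lambda=0$. By Lemma \ref{nec}, a subsequence converges to a radial vortex $U$ of circulation $\kappa^*$ and height $T+b_*$. Choose $B_L$ containing all the supports. Then $u_\lambda$ solves
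\begin{equation}\label{ift}
u=N\big(f(u)\mathbf 1_{B_L}\big)+h-\alpha y_1+c,\qquad u(0)=T+b,\qquad \int_{B_L}y_1f(u)=0,
\end{equation}
with $b=b_\lambda\to b_*$, $\alpha\to0$ and $h=h_\lambda$. Here $h_\lambda$ is the harmonic integral in \eqref{blow} minus its first-order Taylor polynomial at the new origin. It has zero mean on circles about the origin, and
\[
h_\lambda=S_\lambda\vr^2\cos2\theta+O(\varepsilon^3)\ \text{ in }X,\qquad S_\lambda=-\frac{\kappa^*\varepsilon^2}{16\pi r^2}.
\]

The linearization of \eqref{ift} in $(u,\alpha,c)$ at $U$ is invertible, by the proof of Lemma \ref{nondeg}; the radial mode is now excluded by the condition at the origin. So for $(b,h)$ near $(b_*,0)$ in $\R\times X$, the system has a locally unique solution, which depends smoothly on $(b,h)$. Let $k(b,h)=\int_{B_L}f(u)$ be its circulation. Then $k(b,0)=m(b)$. Since the Fourier modes decouple, $D_hk(b,0)h=0$ whenever $h$ has zero mean on circles.

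For $b=b_*$ and $h=S\vr^2\cos2\theta$, write $u=U+Sv\cos2\theta+S^2w+O(S^3)$. The angular mean $w_0$ of $w$ satisfies
\[
-\Delta w_0=qw_0+\tfrac14f''(U)v^2 .
\]
The coefficient of $S^2$ in $k$ is $-\int_{B_L}\Delta w_0$. Multiplying the equation by $Y$ and integrating by parts, we see that this coefficient is $Q$. By Taylor's formula and \eqref{Q},
\[
\kappa^*=k(b_\lambda,h_\lambda)=m(b_\lambda)+(Q+o(1))S_\lambda^2<\kappa^*
\]
for large $\lambda$ in the subsequence. This contradiction completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJQZ} K. Abe, I.-J. Jeong, G. Qin and W. Zhan, A variational family of traveling vortex dipoles: transition, uniqueness, and stability, arXiv:2609.17962.

\bibitem{BL} H. Berestycki and P.-L. Lions, Nonlinear scalar field equations I, \emph{Arch. Rational Mech. Anal.} 82 (1983), 313--345.

\bibitem{BLP} H. Berestycki, P.-L. Lions and L. A. Peletier, An ODE approach to the existence of positive solutions for semilinear problems in $\R^N$, \emph{Indiana Univ. Math. J.} 30 (1981), 141--157.

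\bibitem{BN} H. Berestycki and L. Nirenberg, On the method of moving planes and the sliding method, \emph{Bol. Soc. Brasil. Mat.} 22 (1991), 1--37.

\bibitem{Br} F. Brock, Continuous rearrangement and symmetry of solutions of elliptic problems, \emph{Proc. Indian Acad. Sci. Math. Sci.} 110 (2000), 157--204.

\bibitem{Bu} G. R. Burton, Steady symmetric vortex pairs and rearrangements, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 108 (1988), 269--290.

\bibitem{CLMP} E. Caglioti, P.-L. Lions, C. Marchioro and M. Pulvirenti, A special class of stationary flows for two-dimensional Euler equations: a statistical mechanics description, \emph{Comm. Math. Phys.} 143 (1992), 501--525.

\bibitem{CLZ} D. Cao, S. Lai and W. Zhan, Traveling vortex pairs for 2D incompressible Euler equations, \emph{Calc. Var. Partial Differential Equations} 60 (2021); arXiv:2012.10918.

\bibitem{CQZZ} D. Cao, G. Qin, W. Zhan and C. Zou, Uniqueness and stability of traveling vortex pairs for the incompressible Euler equation, \emph{Ann. PDE} 11 (2025).

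\bibitem{DDMP} J. D\'avila, M. del Pino, M. Musso and S. Parmeshwar, Asymptotic properties of vortex-pair solutions for incompressible Euler equations in $\R^2$, arXiv:2311.12039.

\bibitem{Fu} B. Fuglede, Stability in the isoperimetric problem for convex or nearly spherical domains in $\R^n$, \emph{Trans. Amer. Math. Soc.} 314 (1989), 619--638.

\bibitem{GH} C. Garc\'ia and S. V. Haziot, Global bifurcation for corotating and counter-rotating vortex pairs, \emph{Comm. Math. Phys.} 402 (2023); arXiv:2204.11327.

\bibitem{HM} T. Hmidi and J. Mateu, Existence of corotating and counter-rotating vortex pairs for active scalar equations, \emph{Comm. Math. Phys.} 350 (2017), 699--747.

\bibitem{LS} J. Leray and J. Schauder, Topologie et \'equations fonctionnelles, \emph{Ann. Sci. \'Ecole Norm. Sup.} 51 (1934), 45--78.

\bibitem{Li} P.-L. Lions, Two geometrical properties of solutions of semilinear problems, \emph{Applicable Anal.} 12 (1981), 267--272.

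\bibitem{LWZ} Y. Long, Y. Wang and C. Zeng, Concentrated steady vorticities of the Euler equation on 2-d domains and their linear stability, \emph{J. Differential Equations} 266 (2019); arXiv:1809.06425.

\bibitem{No} J. Norbury, Steady planar vortex pairs in an ideal fluid, \emph{Comm. Pure Appl. Math.} 28 (1975), 679--700.

\bibitem{Po} G. P\'olya, Two more inequalities between physical and geometrical quantities, \emph{J. Indian Math. Soc.} 24 (1960), 413--419.

\bibitem{SV} D. Smets and J. Van Schaftingen, Desingularization of vortices for the Euler equation, \emph{Arch. Ration. Mech. Anal.} 198 (2010), 869--925.

\bibitem{Tu} B. Turkington, On steady vortex flow in two dimensions I, II, \emph{Comm. Partial Differential Equations} 8 (1983), 999--1030, 1031--1071.

\bibitem{Wa} G. Wang, On concentrated traveling vortex pairs with prescribed impulse, arXiv:2205.13706.

\end{thebibliography}

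\end{document}
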